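\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\GD}{G_{\mathcal D}}
\newcommand{\GN}{G_{\mathcal N}}
\newcommand{\GI}{G_{\mathcal I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title[Dirichlet and Neumann evolution operators in convex domains]{Pointwise gradient estimates for Dirichlet and Neumann evolution operators in convex domains}
\author{Claude}
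\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GD(t,s)$ and $\GN(t,s)$ be the Dirichlet and Neumann evolution operators of a nonautonomous elliptic operator with unbounded coefficients in a smooth convex domain. We prove that $|\nabla_x\GD(t,s)f|^p\le C_p\GN(t,s)(|f|^p+|\nabla f|^p)$ for every $p>1$, uniformly in $t>s$. Angiuli and Lorenzi obtained such an estimate in the half-space, for dissipative operators which can be reflected across the boundary. We only require, at the boundary, bounds on the obliqueness of the diffusion and on the inward component of the drift. In the half-space, for diffusion coefficients independent of $x$, we reach $p=1$ and find the optimal constant. Counterexamples show that neither boundary bound can be dropped and that the case $p=1$ fails in general.
\end{abstract}

\maketitle

\section{Introduction}

Pointwise gradient estimates are a basic tool in the study of Kolmogorov equations with unbounded coefficients. Unlike estimates in the sup-norm, they can be integrated against an invariant measure, or an evolution system of measures, and so they give regularity in the $L^p$-spaces natural to these equations. In this paper we study them for the operators
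\[
\A(t)=\Tr(Q(t,\cdot)D^2)+\langle b(t,\cdot),\nabla\rangle-c(t,\cdot),\qquad t\in I,
\]
in a convex domain $\Om\subset\Rd$, where $I$ is an open right halfline or $\R$. We denote by $\GD(t,s)f$ and $\GN(t,s)f$ the bounded solutions to $D_tu=\A(t)u$, $u(s,\cdot)=f$, with the boundary conditions $u=0$ and $\partial_\nu u=0$, respectively.

The gradient of $\GD(t,s)f$ cannot be dominated by $\GD(t,s)$, whose values vanish on $\partial\Om$. Angiuli and Lorenzi showed that $\GN(t,s)$ can be used instead. Their main result \cite[Thm. 3.3]{AL1} is the estimate
\begin{equation}\label{AL}
|\nabla_x\GI(t,s)f|^p\le c_pe^{C_p(t-s)}\GN(t,s)(|f|^p+|\nabla f|^p),\qquad \mathcal I\in\{\mathcal D,\mathcal N\},\ p>1,
\end{equation}
in $\Om=\Rd_+$. Their proof extends the operator to $\Rd$ by reflection, which requires that
\begin{equation}\label{compat}
q_{id}=b_d=0\quad\text{on }I\times\partial\Rd_+,\qquad i=1,\dots,d-1.
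\end{equation}
They also assume that the drift is strictly dissipative outside a ball, and that a $p$-dependent inequality links $\nabla_xb$, $\nabla_xQ$ and $c$.

In general domains, sup-norm gradient estimates are due to Fornaro, Metafune and Priola \cite{FMP} for the Dirichlet problem, and to Bertoldi, Fornaro and Lorenzi \cite{BF,BFL} for the Neumann problem. The nonautonomous case is in \cite{AL2}, where the Dirichlet estimate requires coefficients bounded near $\partial\Om$. Pointwise estimates for Neumann problems are well developed; see \cite{BF} and, for recent results on manifolds, \cite{CL}.

Less is known on the comparison of the Dirichlet gradient with the Neumann operator. On Riemannian manifolds it is related to the domination of heat semigroups on forms \cite{S,CG}; there the normal and the conormal coincide. Crisan and Kohatsu-Higa \cite{CK} represent $\nabla_x\GD(t,s)f$ in $\Rd_+$ through the normally reflected diffusion, for bounded $C^2_b$ coefficients. They allow $b_d\neq0$ but keep the condition $q_{id}=0$. They describe it as crucial, and expect oblique reflection to appear without it.

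We show that domination by the Neumann operator survives without \eqref{compat}. Theorem \ref{main} states that, in a convex domain with uniformly smooth boundary and for every $p\in(1,+\infty)$,
\begin{align*}
|\nabla_x\GI(t,s)f|^p&\le C_p\GN(t,s)(|f|^p+|\nabla f|^p),\\
|\nabla_x\GI(t,s)f|^p&\le C_p\min\{1,t-s\}^{-p/2}\GN(t,s)|f|^p,
\end{align*}
with $C_p$ independent of $t$ and $s$. Dissipativity is replaced by a one-sided Lipschitz condition and a Lyapunov function, and the $p$-dependent inequality is removed. No condition at the boundary is needed if $\mathcal I=\mathcal N$. If $\mathcal I=\mathcal D$ and $\Om=\Rd_+$, condition \eqref{compat} is replaced by
\begin{equation}\label{new}
|Qe_d|\le a\,q_{dd},\qquad b_d\le a\,q_{dd}\qquad\text{on }I\times\partial\Rd_+,
\end{equation}
for some constant $a$. The first inequality is automatic when the eigenvalues of $Q$ are comparable. A one-sided bound on the drift already appears in \cite{FMP}. As far as we know, the Dirichlet estimates are new even for smooth bounded autonomous coefficients.

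It is natural to ask whether \eqref{AL} holds for $p=1$, and whether \eqref{new} can be removed as well. Both answers are negative (Section \ref{sect-ex}). Wang \cite{W} and Angiuli \cite{A} proved that the estimate $|\nabla_xG(t,s)f|\le e^{C(t-s)}G(t,s)|\nabla f|$ in $\Rd$ forces an algebraic condition on $\nabla_xQ$. We show that, even under the assumptions of \cite{AL1}, no multiplicative constant and no term $|f|$ can restore the case $p=1$. On the other hand, $p=1$ is admissible in $\Rd_+$ if $Q=Q(t)$ and $c=0$. For instance, if $\nabla_xb\le L$ and $b_d\le0$ on the boundary, Theorem \ref{p1} gives
\[
|\nabla_x\GD(t,s)f|\le Ke^{L(t-s)}\GN(t,s)|\nabla f|,\qquad K=\sup_{t\in I}\Big|\frac{2Q(t)e_d}{q_{dd}(t)}-e_d\Big|,
\]
and the constant $K$ is optimal. We do not treat nonconvex domains, and our counterexample for $p=1$ is nonautonomous.

Let us describe the method. When $q_{id}\ne0$, the function $D_d\GD(t,s)f$ satisfies an oblique boundary condition. One can compensate for this by measuring gradients in a norm with a corner along $e_d$, but the one-sided bound on $\nabla_xb$ is tied to the Euclidean norm. We separate the two requirements by adding a variable $y$ and moving the Dirichlet condition to $\{y=0\}$. In probabilistic terms, $y$ is driven by the normal component of the noise and stays above the (truncated) distance of the diffusion from $\partial\Om$. The solution $U$ of the new problem dominates $\GD(t,s)f$. The drift $b$ now acts only on $\nabla_xU$, while the oblique condition concerns only $D_yU$, so Bernstein's method applies to a function like $|D_yU|+K|\nabla_xU|$. Two further tools are classical: penalization of the Neumann condition \cite{M} and doubling of variables \cite{IL,PW}.

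Section \ref{sect-2} contains the assumptions and introduces the problem for $U$. The gradient estimates are proved in Section \ref{sect-3}, and Section \ref{sect-ex} is devoted to examples. The appendix contains an a priori Lipschitz bound.

\subsection*{Notations}
We write $\nu$ for the exterior unit normal, $\rho(x)=\operatorname{dist}(x,\partial\Om)$ and $\langle x\rangle=\sqrt{1+|x|^2}$. We set $C^1_{\mathcal N}=C^1_b(\Ob)$, and $C^1_{\mathcal D}$ is its subspace of functions vanishing on $\partial\Om$. The matrix $\nabla_xb$ has rows $D_jb$, and inequalities for it are meant in the sense of quadratic forms. Further, $\A_0=\A+c$ and $\LL=D_t-\A(t)$. By $\mathcal W$ we denote the class of functions whose time derivative and spatial derivatives up to order two are in $L^r_{\rm loc}$ for all $r<+\infty$. A local maximum at time $t_0$ is always understood relative to the times $t\le t_0$. Results of \cite{AL1,AL2} are numbered as in the arXiv versions.

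\section{Main assumptions and preliminary results}\label{sect-2}

The following conditions are in force throughout the paper.

\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item $\Om\subsetneq\Rd$ is open and convex, and $\partial\Om$ is uniformly of class $C^{2+\alpha}$ for some $\alpha\in(0,1)$.
\item $Q$, $b$, $c$ are locally $\alpha/2$-H\"older continuous in $t$ and locally Lipschitz continuous in $x$ on $I\times\Ob$. Moreover $c\ge0$, $Q$ is symmetric, and its smallest eigenvalue $\eta$ satisfies $\eta\ge\eta_0>0$.
\item There is $k>0$ such that, almost everywhere,
\[
|\nabla_xQ|\le k\eta,\qquad \nabla_xb\le k\eta,\qquad|\nabla_xc|\le k(1+c).
\]
\item For every compact $J\subset I$ there are $\lambda>0$ and $\varphi\in C^2(\Ob)$ such that $\varphi\ge1$, $\varphi\to+\infty$ as $|x|\to+\infty$, $\partial_\nu\varphi\ge0$, and $\A(t)\varphi\le\lambda\varphi$ for $t\in J$.
\end{enumerate}
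\end{hyp}

Let $P$ be the orthogonal projection onto the linear span of $\{\nu(x):x\in\partial\Om\}$. For the Dirichlet problem we also need the following.

\begin{hyp}\label{hyp2}
There is $a>0$ such that, on $I\times\partial\Om$,
\[
{\rm (i)}\ \ |QP|\le a\langle Q\nu,\nu\rangle,\qquad\qquad{\rm (ii)}\ -\langle b,\nu\rangle\le a\langle Q\nu,\nu\rangle .
\]
\end{hyp}

\begin{rmk}
In $\Rd_+$ we have $P=e_d\otimes e_d$, and Hypotheses \ref{hyp2} reduce to \eqref{new}. The assumptions of \cite[Thm. 3.3]{AL1} imply ours, with $a=1$ and $\varphi=1+|x|^2$ (see \cite[Rem. 2.3]{AL1}). In any domain, Hypothesis \ref{hyp2}(i) holds if $|Q|\le a\eta$ on the boundary.
\end{rmk}

\subsection{Evolution operators and maximum principles}

We recall some facts from \cite[Sects. 3 and 4]{AL2}; they are classical if $\Om$ is bounded. For $f\in C_b(\Om)$, each of the two problems has a unique bounded classical solution $\GI(\cdot,s)f$. It is continuous up to $\{s\}\times\Om$ and belongs to $C^{1+\alpha/2,2+\alpha}_{\rm loc}((s,+\infty)\times\Ob)$. This regularity extends to $t=s$ if $f\in C_c^\infty(\Om)$. The operators are positive contractions and satisfy the evolution law. If $(f_j)$ is bounded and converges to $f$ locally uniformly in $\Om$, then $\GI(\cdot,s)f_j\to\GI(\cdot,s)f$ in $C^{1,2}_{\rm loc}((s,+\infty)\times\Ob)$. By the maximum principle and Jensen's inequality,
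\begin{equation}\label{jensen}
|\GI(t,s)f|^p\le\GN(t,s)|f|^p,\qquad p\ge1 .
\end{equation}
If $f\in C_b(\Ob)$, then $\GN(\cdot,s)f$ is also continuous at each point $(s,x_0)$ with $x_0\in\partial\Om$. To see this, compare it with $f(x_0)\pm(\eps+h(|x-x_0|^2)+M(t-s))$, where $h$ is smooth, nondecreasing, eventually constant, and $h(0)=0$.

Fix $\ell\in(0,1/8]$ so small that, in $\{\rho\le2\ell\}$, $\rho$ is $C^2$ with bounded Hessian and the normal segments issuing from $\partial\Om$ do not meet. Let $\phi_0\in C^\infty(\R)$ be concave and nondecreasing, with $\phi_0(r)=r$ for $r\le\ell$ and $\phi_0$ constant for $r\ge2\ell$. Let $\phi$ be the composition of $\phi_0$ with the signed distance from $\partial\Om$, taken positive in $\Om$. Then $\phi\in C^2(\Rd)$ is concave, $\phi\le1/4$, $|\nabla\phi|\le1$, $D^2\phi$ is bounded, and $\nabla\phi=P\nabla\phi$.

Given $s<T$, choose a smooth $\vartheta_0>0$ decaying so fast, with its derivatives, that $|\phi\vartheta_0|+|\A(\phi\vartheta_0)|\le1$ in $[s,T]\times\Ob$. The function $\Phi=e^{(\lambda+2)(t-s)}(\varphi+1-\phi\vartheta_0)$ then satisfies
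\begin{equation}\label{Phi}
\Phi\ge\varphi,\qquad\LL\Phi\ge1,\qquad\partial_\nu\Phi>0 .
\end{equation}

We shall use two standard facts, valid for any locally uniformly parabolic operator with the regularity in Hypothesis \ref{hyp1}(ii) and $c\ge0$ (see \cite[Chap. VII]{Lie}). First, the spatial derivatives of a classical solution belong to $\mathcal W$, by difference quotients and interior $L^r$-estimates. Second, by the Aleksandrov--Krylov maximum principle, a function of class $\mathcal W$ which is a strict subsolution a.e. near an interior point has no positive local maximum there.

\begin{lemm}\label{MP}
Let $w$ be bounded and continuous in $([s,T]\times\Ob)\setminus(\{s\}\times\partial\Om)$. Assume that $w\in\mathcal W$ and $\LL w\le0$ a.e. in the interior of $\{w>0\}$. Let $0\le g\in C_b(\Om)$ and $w(s,\cdot)\le g$. If at each point of $(s,T]\times\partial\Om$ either $w\le\GN(\cdot,s)g$ or $\partial_\nu w\le0$, then $w\le\GN(\cdot,s)g$.
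\end{lemm}

\begin{proof}
Take a bounded sequence $(g_j)\subset C_b(\Ob)$, with $g_j\ge g$ in $\Om$ and $g_j\ge\|w\|_\infty$ on $\partial\Om$, converging to $g$ locally uniformly in $\Om$. If $w-\GN(\cdot,s)g_j-\eps\Phi$ were positive somewhere, it would attain a positive maximum at some time $t>s$. By \eqref{Phi}, this can happen neither on $\partial\Om$ nor in $\Om$. Now let $\eps\to0$ and $j\to+\infty$.
\end{proof}

\begin{lemm}\label{bern}
For $p\in(1,2]$ there is $\Lambda_0=\Lambda_0(p,k)\ge1$ with the following property. If $\LL z=0$ and $w=e^{-(t-s)}(\Lambda_0z^2+|\nabla_xz|^2)^{p/2}$, then $\LL w\le0$ a.e. in $\{w>0\}$.
\end{lemm}

\begin{proof}
Set $F=(\sqrt{\Lambda_0}z,\nabla_xz)$. The Hessian of $F\mapsto|F|^p$ is at least $p(p-1)|F|^{p-2}$. Differentiating the equation, we get
\begin{align*}
\LL|F|^p\le{}&p|F|^{p-2}\eta\big[k|\nabla_xz|(|D_x^2z|+|\nabla_xz|)-(p-1)(\Lambda_0|\nabla_xz|^2+|D^2_xz|^2)\big]\\
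&+\big[pk\Lambda_0^{-1/2}(1+c)-(p-1)c\big]|F|^p .
\end{align*}
For large $\Lambda_0$, the first bracket is nonpositive and the second is at most $1$.
\end{proof}

The normal diffusion will be measured by $\bar q=\Tr(PQ)$. Clearly,
\begin{equation}\label{qbar}
\eta\le\bar q,\qquad|\nabla_x\bar q|\le dk\eta,\qquad\langle Qv,v\rangle\le\bar q|v|^2\ \text{ if }v=Pv .
\end{equation}

\begin{lemm}\label{geom}
Under Hypotheses \ref{hyp2}, there is $C_0=C_0(d,k,a,\ell)\ge1$ such that, in $I\times\Ob$,
\[
|Q\nabla\phi|\le C_0\bar q,\qquad\bar q\le C_0\big(\langle Q\nabla\phi,\nabla\phi\rangle+\phi^2\bar q\big),\qquad\A_0\phi\le C_0\bar q .
\]
\end{lemm}

\begin{proof}
The second inequality is trivial where $\rho\ge\ell$, and the other two are trivial where $\rho\ge2\ell$. Let $x=x_0-\rho(x)\nu$, with $x_0\in\partial\Om$, $\nu=\nu(x_0)$ and $\rho(x)\le2\ell$. Since $\log\eta$ is $k$-Lipschitz continuous in $x$, we have
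\[
|Q(t,x)-Q(t,x_0)|\le C\eta(t,x),\qquad-\langle b(t,x)-b(t,x_0),\nu\rangle\le C\eta(t,x).
\]
So Hypotheses \ref{hyp2} hold at $x$ as well, with the same $\nu$ and a larger constant. The claims follow, since $\nabla\phi(x)=-\phi_0'(\rho(x))\nu$, $\langle Q\nu,\nu\rangle\le\bar q\le d|QP|$ and $D^2\phi\le0$.
\end{proof}

\subsection{An auxiliary problem with one more variable}\label{aux}

Fix $s<T\le s+1$. We first replace the Neumann condition by a strong drift. For small $\tau>0$, set
\[
\sigma(x)=\langle x\rangle-\tau^{-1}\phi(x),\qquad x\in\Rd .
\]
Then $D^2\sigma>0$, and $\{\sigma\le1/2\}$ is a nonempty compact convex subset of $\Om$. Let $\Pi$ be the nearest-point projection onto this set. Let $\vartheta$ be a smooth function supported in it and equal to $1$ on $\{\sigma\le1/4\}$. Let $\Theta\in C^\infty_b(\R)$ be nondecreasing, zero on $(-\infty,0]$ and positive on $(0,+\infty)$. We define
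\[
b^*=\vartheta b-n\Theta(\sigma)\nabla\sigma .
\]
The Jacobian matrix of $\Theta(\sigma)\nabla\sigma$ is nonnegative, and uniformly positive on $\{1/4\le\sigma\le1/2\}$. Hence, for all sufficiently large $n$ (depending on $\tau$), which are the only ones we consider,
\begin{equation}\label{bstar}
\nabla_xb^*\le\nabla_xb\ \text{ in }\{\sigma<1/4\},\qquad\nabla_xb^*\le0\ \text{ elsewhere.}
\end{equation}

Next we add a variable $y\in[0,1]$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[2/3,1]$. For a constant $\kappa\ge C_0$ to be chosen, set
\begin{gather*}
m=\chi(y)\nabla\phi(x),\qquad\theta=(\phi(x)-y)^+,\qquad\beta=\kappa(2-y)\bar q,\\
A=\langle Qm,m\rangle+\theta^2\bar q+\tau,
\end{gather*}
and
\[
\B v=\Tr(QD^2_xv)+2\langle Qm,\nabla_xv_y\rangle+Av_{yy}+\langle b^*,\nabla_xv\rangle+\beta v_y-cv,\qquad\M=D_t-\B .
\]
\emph{In all formulas concerning $\B$, every coefficient except $b^*$, and also $\eta$ and $\bar q$, is evaluated at $\Pi x$ in place of $x$.} Since $\Pi$ is $1$-Lipschitz continuous, all the preceding bounds on these functions and on their gradients are preserved. The operator $\B$ is uniformly elliptic in $\Rd\times(0,1)$. Its coefficients are bounded, H\"older continuous in $t$ and Lipschitz continuous in $(x,y)$. Its principal part has the quadratic form
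\[
\Gamma(v)=\langle Q\tilde\nabla v,\tilde\nabla v\rangle+(\theta^2\bar q+\tau)v_y^2,\qquad\tilde\nabla v=\nabla_xv+v_ym .
\]

Given $0\le f\in C_c^\infty(\Om)$, take $\delta\in(0,\ell)$ such that $\operatorname{supp}f\subset\{\phi\ge3\delta\}$. Take also a smooth $\psi\ge0$ which vanishes near $0$ and equals $1$ for $y\ge\delta$. The problem
\begin{equation}\label{U}
\left\{\begin{array}{ll}
\M U=0&\text{in }(s,T]\times\Rd\times(0,1),\\
U=0\ \text{ at }y=0,\qquad U_y=0\ \text{ at }y=1,\\
U(s,x,y)=f(x)\psi(y),
\end{array}\right.
\end{equation}
has a solution $U\ge0$ in $C^{1+\alpha/2,2+\alpha}_b([s,T]\times\Rd\times[0,1])$. This follows from Schauder theory \cite[Chap. IV, \S5]{LSU}, the two faces of the slab being disjoint. We write $\xi=\nabla_xU$ and $\zeta=U_y$. The choice of $\delta$ gives
\begin{equation}\label{init}
(U,\xi,\zeta)=(f,\nabla f,0)\qquad\text{if }t=s\text{ and }\phi(x)-y\le\delta .
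\end{equation}

\section{Gradient estimates}\label{sect-3}

Our main result is the following.

\begin{thm}\label{main}
Let $\mathcal I\in\{\mathcal D,\mathcal N\}$. Assume Hypotheses \ref{hyp1} and, if $\mathcal I=\mathcal D$, Hypotheses \ref{hyp2}. For every $p\in(1,+\infty)$ there is a constant $C_p$, depending only on $p$, $d$, $\eta_0$, $k$, $a$ and $\Om$, such that, in $\Ob$ and for all $t>s\in I$,
\begin{align}
|\nabla_x\GI(t,s)f|^p&\le C_p\GN(t,s)(|f|^p+|\nabla f|^p),&&f\in C^1_{\mathcal I},\label{C1}\\
|\nabla_x\GI(t,s)f|^p&\le C_p\min\{1,t-s\}^{-p/2}\GN(t,s)|f|^p,&&f\in C_b(\Om).\label{C0}
\end{align}
\end{thm}

By \eqref{jensen}, the case $p>2$ follows from the case $p=2$. In the proof we therefore assume that $p\in(1,2]$. Constants denoted by $C$ depend only on the quantities listed in the theorem.

\subsection{The Dirichlet gradient on the boundary}

In this subsection we assume Hypotheses \ref{hyp2}. Set $K=2C_0^2$ and
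\[
F=(\sqrt\Lambda\,U,\xi,\zeta)\in\R^{d+2},\qquad
W=e^{-(t-s)+H(y)}\big(|F|+\chi(y)(\sqrt\Lambda\,U+K|\xi|)\big)^p .
\]
Here $H\ge0$ is smooth and nondecreasing, $H'=h$ on $[0,2/3]$, and $H'(1)=0$. The constants $h$ and $\Lambda$ are chosen in the next proposition.

\begin{prop}\label{sub}
One can fix $h$, $\kappa$, $\Lambda$, depending only on the quantities listed in Theorem \ref{main}, so that the following holds for all small $\tau$. Suppose that $V\ge0$ is of class $C^{1,2}$ and that $W-V$ has a positive local maximum at a point $(t_0,x_0,y_0)$ with $t_0>s$. Then, at that point,
\begin{equation}\label{S}
\M V\le0\ \text{ if }0<y_0<1,\qquad V_y\ge0\ \text{ if }y_0=0,\qquad V_y\le0\ \text{ if }y_0=1.
\end{equation}
In particular, $W\le M_1:=\sup W(s,\cdot,\cdot)$, and $M_1$ is independent of $\tau$ and $n$.
\end{prop}

\begin{proof}
At the maximum point we have $F\ne0$. For $\omega\in\Rd$ with $|\omega|\le K$, put
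\[
N(y,F)=|F|+\chi(y)\langle(1,\omega,0),F\rangle,\qquad\Psi(y,F)=e^{H(y)}N(y,F)^p .
\]
Suppose that $\langle\omega,\xi\rangle=K|\xi|$ at the maximum point. Then $e^{-(t-s)}\Psi(y,F)$ touches $W$ from below there, so it can replace $W$. Moreover, $|F|/2\le N\le(K+2)|F|$ near that point.

{\em Step 1: the faces.} If $y_0=1$, then $\chi=H'=0$, $\zeta=0$ and $\xi_y=\nabla_x\zeta=0$. Hence $W_y=0$ and $V_y\le0$.

If $y_0=0$, then $U=0$, $\xi=0$ and $\zeta>0$, so every $\omega$ is admissible. On this face the equation reads
\[
A\zeta_y+2\langle Qm,\nabla_x\zeta\rangle+2\kappa\bar q\zeta=0 .
\]
By Lemma \ref{geom}, $\bar q\le C_0A$, and $\omega=2Qm/A$ satisfies $|\omega|\le K$. With this choice,
\[
\frac{d}{dy}N(y,F)=\zeta_y+\sqrt\Lambda\,\zeta+\langle\omega,\nabla_x\zeta\rangle=\Big(\sqrt\Lambda-\frac{2\kappa\bar q}{A}\Big)\zeta\ge0,
\]
provided that $\sqrt\Lambda\ge2\kappa C_0$. Since $H'\ge0$, we get $V_y\ge0$.

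{\em Step 2: the chain rule in the interior.} Let $0<y_0<1$. Take $\omega=K\xi/|\xi|$, computed at the maximum point, or $\omega=0$ if $\xi$ vanishes there. We shall prove that
\begin{equation}\label{goal}
\M\Psi(y,F)\le\Psi(y,F)+o(1)\quad\text{a.e.},
\end{equation}
where $o(1)$ tends to $0$ at the maximum point. The first assertion in \eqref{S} then follows from the Aleksandrov--Krylov principle.

Below, $C$ is independent of $h,\kappa,\Lambda,\tau,n$, while $C_h$ may also depend on $h$. We set $\mathcal G=\sum_i\Gamma(F_i)$ and denote by $\mathbf 1$ the characteristic function of $\{y\le2/3\}$. By the chain rule and the homogeneity of $\Psi$ in $F$,
\begin{align*}
\M\Psi={}&\langle\Psi_F,\M F\rangle-(p-1)c\Psi-\sum_{i,j}\Psi_{F_iF_j}\Gamma(F_i,F_j)\\
&-2\sum_i\Psi_{yF_i}\Gamma(y,F_i)-A\Psi_{yy}-\beta\Psi_y .
\end{align*}
Split $v\in\R^{d+2}$ as $v=\lambda F/|F|+v^\perp$, with $v^\perp\perp F$. Then
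\[
\langle N_{FF}v,v\rangle=\frac{|v^\perp|^2}{|F|},\qquad\langle N_F,v\rangle=\frac{\lambda N}{|F|}+\chi\langle(1,\omega,0),v^\perp\rangle .
\]
Since $p>1$, it follows that $\Psi_{FF}\ge c_1e^HN^{p-2}$, with $c_1=c_1(p,K)>0$. We also have
\begin{gather*}
|\Psi_{yF}|\le C_he^HN^{p-1},\qquad|\Psi_{yy}|\le C_h\Psi,\qquad\Psi_y\ge(h-C)\mathbf 1\Psi,\\
|\Gamma(y,F_i)|\le\sqrt{A\mathcal G},\qquad A\le2\bar q\mathbf 1+\tau,\qquad\beta\ge\kappa\bar q .
\end{gather*}
So, if $h\ge C$, Young's inequality gives
\begin{align}
e^{-H}\M\Psi\le{}&pN^{p-1}\langle N_F,\M F\rangle-\frac{c_1}{2}N^{p-2}\mathcal G\notag\\
&+\big\{[C_h-\kappa(h-C)]\bar q\mathbf 1+C_h\tau-(p-1)c\big\}N^p .\label{chain}
\end{align}

We now differentiate the equation. For $j=1,\dots,d+1$, with $D_{d+1}=D_y$,
\[
\M D_jU=R_j+\langle D_jb^*,\xi\rangle+\zeta D_j\beta-UD_jc,
\]
where, denoting by $\tilde D_i$ the components of $\tilde\nabla$,
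\[
R_j=\sum_{i,l=1}^dD_jq_{il}\,(\tilde D_i\xi_l+m_l\tilde D_i\zeta)+2\langle QD_jm,\tilde\nabla\zeta\rangle+D_j(\theta^2\bar q)\zeta_y .
\]
The vector $D_jm$ is bounded and lies in the range of $P$, and $|D_j(\theta^2\bar q)|\le C\theta\bar q$. Both vanish for $y>2/3$. Hence \eqref{qbar} yields
\[
|R_j|\le C(\eta+\bar q\mathbf 1)^{1/2}\mathcal G^{1/2}.
\]

{\em Step 3: the region $y\le2/3$.} By \eqref{bstar} and the choice of $\omega$,
\[
\big\langle\nabla_xb^*\,\xi,\ \xi/|F|+\chi\omega\big\rangle\le C\eta N+o(1).
\]
Moreover, $|D_j\beta|\le C\kappa\bar q$ and $U\le2\Lambda^{-1/2}N$. Therefore
\[
\langle N_F,\M F\rangle\le C\sqrt{\bar q\,\mathcal G}+C\big(\kappa\bar q+\Lambda^{-1/2}(1+c)\big)N+o(1).
\]
Inserting this into \eqref{chain}, we obtain
\[
\M\Psi\le\big\{[C_h-\kappa(h-C)]\bar q+C_h\tau+C\Lambda^{-1/2}(1+c)-(p-1)c\big\}\Psi+o(1).
\]
We fix $h=C+1$, and then $\kappa=\max\{C_h,C_0\}$. Estimate \eqref{goal} follows for large $\Lambda$ and small $\tau$.

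{\em Step 4: the region $y>2/3$.} Here $N=|F|$, $m=0$ and $R_{d+1}=0$. Moreover, $\beta_y=-\kappa\bar q\le-\kappa\eta$ and $|\nabla_x\beta|\le C\kappa\eta$. Thus
\begin{align*}
N\langle N_F,\M F\rangle&\le C\sqrt{\eta\mathcal G}\,|\xi|+k\eta|\xi|^2+C\kappa\eta|\xi||\zeta|-\kappa\eta\zeta^2+C\Lambda^{-1/2}(1+c)N^2\\
&\le\frac{c_1}{4p}\mathcal G+C\kappa\eta|\xi|^2+C\Lambda^{-1/2}(1+c)N^2 .
\end{align*}
Since $m=0$, we have $\mathcal G\ge\Lambda\eta|\xi|^2$. So \eqref{chain} gives \eqref{goal} again, for large $\Lambda$ and small $\tau$. This proves \eqref{S}.

Finally, $W$ and the coefficients of $\B$ are bounded. If $\lambda$ is large, the function $V=M_1+\eps(\lambda(t-s)+\langle x\rangle+(2y-1)^2)$ violates each of the inequalities in \eqref{S}. Hence $W\le V$, and we let $\eps\to0$.
\end{proof}

We now go back to $\Om$. The point is that the region $\{y\ge\phi(x)\}$ is almost invariant for $\B$, and there the initial value of $W$ does not depend on $\psi$.

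\begin{prop}\label{bdry}
Let $0\le f\in C_c^\infty(\Om)$ and $u=\GD(\cdot,s)f$. For $x_0\in\partial\Om$, set $x_r=x_0-r\nu(x_0)$. Then, for $0<t-s\le1$ and $0<r\le\ell$,
\[
0\le u(t,x_r)\le C\int_0^r\big[\GN(t,s)(f^p+|\nabla f|^p)(x_{r'})\big]^{1/p}dr' .
\]
In particular, $|\nabla_xu(t,\cdot)|^p\le C\GN(t,s)(f^p+|\nabla f|^p)$ on $\partial\Om$, and $u/\rho$ is bounded.
\end{prop}

\begin{proof}
By \eqref{init}, $W(s,x,y)\le f_0(x):=C(f^p+|\nabla f|^p)(x)$ when $\phi(x)-y\le\delta$. Fix $f_1\in C_c^\infty(\Om)$ with $f_1\ge f_0$, fix $\eps>0$, and set
\[
V=\GN(\cdot,s)f_1+\eps\Phi .
\]
Choose $R>|x_0|+1$ such that $\eps\Phi\ge M_1+\|f\|_\infty$ for $|x|\ge R$. On $\partial\Om$ we have $u=0$ and $\partial_\nu V>0$. So there is $\delta_1\in(0,\delta)$ such that
\begin{equation}\label{layer}
u<\eps\Phi,\quad\langle\nabla_xV,\nabla\phi\rangle<0\qquad\text{for }t\in[s,T],\ |x|\le R,\ 0\le\phi(x)\le\delta_1 .
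\end{equation}
Let $\tau$ be so small that $\varsigma:=\tau\langle R\rangle\le\delta_1/2$. We work in the compact set
\[
\mathcal O=[s,T]\times\{|x|\le R,\ \sigma\le1/4\}\times[0,1].
\]
There $\Pi x=x$ and $b^*=b-n\Theta(\sigma)\nabla\sigma$. The last term vanishes where $\phi\ge\varsigma$, since $\sigma\le0$ at such points.

{\em Step 1: three supersolutions.} By \eqref{layer} and compactness, if $\tau$ is small then $\langle\nabla_xV,\nabla\sigma\rangle\ge0$ where $\sigma\ge0$. Hence $\M V\ge\eps$ in $\mathcal O$.

Next, let $g=\phi-y-\varsigma$. Where $g>0$ we have $b^*=b$, $m=\nabla\phi$ and $\theta=g+\varsigma$. Thus $\Gamma(g)=(g+\varsigma)^2\bar q+\tau$ and, by Lemma \ref{geom}, $(\B+c)g=\A_0\phi-\beta\le0$. It follows that
\[
\B(g^+)^3\le6g^+\big((g+\varsigma)^2\bar q+\tau\big)\le C_R\big((g^+)^3+\varsigma\big),
\]
with $C_R$ independent of $\tau$ and $n$. So, for some $\mu$ independent of $\tau$ and $n$, the function
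\[
Z=M_2e^{\mu(t-s)}\big[(g^+)^3+\varsigma(1+(2y-1)^2)\big],\qquad M_2=(2/\delta_1)^3(M_1+\|f\|_\infty),
\]
satisfies $\M Z\ge0$ in $\mathcal O$. Moreover, $Z_y<0$ at $y=0$, $Z_y>0$ at $y=1$, and
\begin{equation}\label{Zbig}
Z\ge M_1+\|f\|_\infty\qquad\text{where }\phi-y\ge\delta_1 .
\end{equation}

Finally, where $\sigma\ge0$ we have $|\nabla\phi|=1$, hence $|\nabla\sigma|\ge1$ for small $\tau$. Therefore
\[
\B(4\sigma^+)^3\le C_{R,\tau}\,\sigma^+-n\Theta(\sigma)(\sigma^+)^2\quad\text{in }\mathcal O .
\]
We fix $n=n(\tau)$ so large that the right-hand side is at most $\tau$. Then $S=M_1[(4\sigma^+)^3+\tau(t-s)]$ satisfies $\M S\ge0$ in $\mathcal O$, and $S\ge M_1$ where $\sigma=1/4$.

{\em Step 2: $W\le V+Z+S$ in $\mathcal O$.} The inequality holds where $|x|=R$ or $\sigma=1/4$, because $W\le M_1$. It holds at $t=s$, by the choice of $f_1$ and by \eqref{Zbig}. At any other point of $\mathcal O$, a positive maximum of $W-(V+Z+S)$ would contradict \eqref{S}.

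{\em Step 3: $u\le\eps\Phi+U+Z$ for $x\in\Ob$, $|x|\le R$.} Suppose that $u-\eps\Phi-U-Z$ has a positive maximum. At the maximum point $u>\eps\Phi$, so $|x|<R$ and, by \eqref{layer}, $\phi>\delta_1$. Estimate \eqref{Zbig} excludes $y=0$. Together with \eqref{init}, it also excludes $t=s$. The case $y=1$ is excluded by $Z_y>0$. At the remaining points $b^*=b$, so $\M(u-\eps\Phi-U-Z)\le-\eps$. This is impossible at a positive maximum.

{\em Step 4: conclusion.} We have $\phi(x_r)=r$. For fixed $r>0$, both $Z(t,x_r,r)$ and $S(t,x_r)$ tend to $0$ as $\tau\to0$. Since $U(t,x_0,0)=0$,
\[
U(t,x_r,r)=\int_0^r\big(\zeta-\langle\xi,\nu(x_0)\rangle\big)(t,x_{r'},r')\,dr'\le C\int_0^rW(t,x_{r'},r')^{1/p}dr' .
\]
Let $\tau\to0$. Steps 2 and 3, the bound $W\le M_1$ and Fatou's lemma give
\[
u(t,x_r)\le\eps\Phi(t,x_r)+C\int_0^rV(t,x_{r'})^{1/p}dr' .
\]
It remains to let $\eps\to0$, and $f_1\to f_0$ uniformly.
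\end{proof}

\subsection{$C^1$-$C^1$ estimates}

\begin{proof}[Proof of \eqref{C1} for $t-s\le1$]
Let $\mathcal I=\mathcal D$ and $0\le f\in C_c^\infty(\Om)$. Let $w$ be the function in Lemma \ref{bern}, with $z=\GD(\cdot,s)f$. By Proposition \ref{bdry} and Lemma \ref{lip}, $w$ is bounded. By Proposition \ref{bdry} again, $w\le C\GN(\cdot,s)(f^p+|\nabla f|^p)$ on $\partial\Om$. Lemma \ref{MP} gives \eqref{C1}. By mollification, the estimate extends to nonnegative $f\in C^1_c(\Om)$.

Now let $f\in C^1_{\mathcal D}$. Take smooth functions $\lambda_j$ vanishing on $(-\infty,1/j]$, with $0\le\lambda_j'\le1$ and $\lambda_j(r)\to r^+$. Take also compactly supported cut-off functions $\vartheta_j\uparrow1$ with $|\nabla\vartheta_j|\le1/j$. The nonnegative functions $f_j^\pm=\vartheta_j\lambda_j(\pm f)$ belong to $C^1_c(\Om)$, and $f_j^+-f_j^-\to f$ locally uniformly. Moreover,
\begin{equation}\label{pm}
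f_j^++f_j^-\le|f|,\qquad|\nabla f_j^+|+|\nabla f_j^-|\le|\nabla f|+\|f\|_\infty/j .
\end{equation}
We apply the estimate to $f_j^\pm$ and let $j\to+\infty$.

Let $\mathcal I=\mathcal N$. By approximation in $C^1_{\rm loc}(\Om)$, with bounded $C^1$-norms, we may assume that $f\in C_b^\infty(\Rd)$. Let $z=\GN(\cdot,s)f$, and let $w$ be as in Lemma \ref{bern}. Then $w$ is bounded, by Lemma \ref{lip}, and continuous up to $\{s\}\times\Om$, by the interior Schauder estimates. Differentiating $\partial_\nu z=0$ along the tangent vector $\nabla_xz$ and using the convexity of $\Om$, we get $\partial_\nu|\nabla_xz|^2\le0$, as in \cite{BF}. So $\partial_\nu w\le0$, and Lemma \ref{MP} applies.
\end{proof}

\subsection{$C^0$-$C^1$ estimates}

The next argument is that of \cite[Thm. 3.9]{AL1}. It works in $\Om$ because an even function of $\GD(\cdot,s)f$ satisfies the Neumann condition.

\begin{proof}[End of the proof of Theorem \ref{main}]
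Let $\gamma=t-s\le1$. To prove \eqref{C0} we may assume that $f\in C_c^\infty(\Om)$. Put $z=\GI(\cdot,s)f$ and, for $\delta>0$,
\[
z_\delta=(z^2+\delta^2)^{p/2}-\delta^p,\qquad h_\delta=(z^2+\delta^2)^{p/2-1}|\nabla_xz|^2 .
\]
For both boundary conditions, $\partial_\nu z_\delta=0$ and $\LL z_\delta\le-p(p-1)\eta_0h_\delta$. Let $h\in C_c^\infty((s,t)\times\Om)$ satisfy $0\le h\le h_\delta$. By Duhamel's formula, $\int_s^{\,\cdot}\GN(\cdot,r)h(r,\cdot)\,dr$ solves the Neumann problem with source $h$ and zero initial datum. Using the maximum principle and letting $h\to h_\delta$, we get
\[
p(p-1)\eta_0\int_s^t\GN(t,r)h_\delta(r,\cdot)\,dr\le\GN(t,s)|f|^p .
\]
By Young's inequality, $|\nabla_xz|^p\le\gamma^{1-p/2}h_\delta+\gamma^{-p/2}(|z|^p+\delta^p)$. We apply \eqref{C1} on $[r,t]$ to the datum $z(r,\cdot)\in C^1_{\mathcal I}$ and use \eqref{jensen}. This gives
\[
|\nabla_xz(t,\cdot)|^p\le C\gamma^{1-p/2}\GN(t,r)h_\delta(r,\cdot)+C\gamma^{-p/2}\big(\GN(t,s)|f|^p+\delta^p\big).
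\]
Averaging over $r\in(s,t)$ and letting $\delta\to0$, we obtain \eqref{C0} for $t-s\le1$.

If $t-s>1$, what we have just proved and \eqref{jensen} give
\[
|\nabla_x\GI(t,s)f|^p\le C\GN(t,t-1)|\GI(t-1,s)f|^p\le C\GN(t,s)|f|^p .
\]
This implies both \eqref{C1} and \eqref{C0}.
\end{proof}

\begin{rmk}
Suppose that $(\mu_t)$ is a family of probability measures on $\Om$ such that $\int\GN(t,s)g\,d\mu_t\le\int g\,d\mu_s$ for all $g\ge0$. Integrating \eqref{C0}, we get
\[
\|\nabla_x\GI(t,s)f\|_{L^p(\mu_t)}\le C_p^{1/p}\min\{1,t-s\}^{-1/2}\|f\|_{L^p(\mu_s)} .
\]
\end{rmk}

\subsection{The case $p=1$ and the optimal constant}

The next theorem extends the case $c=0$ of \cite[Thm. 3.6]{AL1}, where $K=1$ and $\kappa=0$.

\begin{thm}\label{p1}
Let $\Om=\Rd_+$, $Q=Q(t)$ and $c=0$, and assume Hypothesis \ref{hyp1}{\rm(ii)}. Suppose that $\nabla_xb\le L$ for some $L\in\R$, that $b_d\le\kappa q_{dd}$ on $I\times\partial\Rd_+$ for some $\kappa\ge0$, and that
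\[
K:=\sup_{t\in I}\Big|\frac{2Q(t)e_d}{q_{dd}(t)}-e_d\Big|<+\infty .
\]
Then, for all $f\in C^1_{\mathcal D}$ and $t>s\in I$,
\[
|\nabla_x\GD(t,s)f|\le Ke^{L(t-s)}\GN(t,s)|\nabla f|+\kappa e^{L^+(t-s)}\GN(t,s)|f| .
\]
If $d\ge2$, the factor $K$ cannot be replaced by any smaller function of $K$.
\end{thm}

\begin{proof}
The last assertion follows from Proposition \ref{ex-obl}. Note that $K\ge1$, and that Hypotheses \ref{hyp1} hold with $\varphi=1+|x|^2$.

Fix $T>s$. The change of variable $x\mapsto e^{L(t-s)}x$ preserves $K$ and both boundary conditions. On $[s,T]$, it replaces $L$ by $0$ and $\kappa$ by $\kappa e^{(L^+-L)(T-s)}$, and it turns $\nabla_x$ into $e^{L(t-s)}\nabla_x$. So we may assume that $L=0$. By \eqref{pm}, we may also assume that $0\le f\in C_c^\infty(\Om)$.

We solve \eqref{U} in $\Rd\times(0,Y)$, with $Y>1$, where now
\[
m=e_d,\qquad\theta=0,\qquad\beta=\kappa q_{dd},\qquad A=q_{dd}+\tau .
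\]
The drift $b^*$ is as before, and $\nabla_xb^*\le0$ by \eqref{bstar}. Set
\[
W=|\zeta|+\kappa U+K|\xi|=\max\{\omega'\zeta+\kappa U+\langle\omega,\xi\rangle:\ |\omega'|\le1,\ |\omega|\le K\}.
\]
We claim that \eqref{S} holds, with $Y$ in place of $1$, and with the condition at $y_0=0$ replaced by
\begin{equation}\label{obl}
(D_d+D_y)V\ge0 .
\end{equation}
In the interior, $\M U=\M\zeta=0$. Moreover, $\M\langle\omega,\xi\rangle=\langle\nabla_xb^*\,\xi,\omega\rangle\le o(1)$, if $\omega$ is chosen as in Step 2 of the proof of Proposition \ref{sub}. At $y=Y$ we take $\omega'=0$, and note that $D_y(\kappa U+\langle\omega,\xi\rangle)=0$. At $y=0$ we take $\omega'=1$ and $\omega=2Qe_d/A-e_d$. Since $A\ge q_{dd}$, we have $|\omega|\le K$. The equation on that face gives
\[
(D_d+D_y)\big(\zeta+\kappa U+\langle\omega,\xi\rangle\big)=\zeta_y+\frac2A\langle Qe_d,\nabla_x\zeta\rangle+\kappa\zeta=\kappa\Big(1-\frac{q_{dd}}{A}\Big)\zeta\ge0 .
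\]
This proves the claim. The test function used in Proposition \ref{sub} then shows that $W\le M_1$, and $M_1$ is also independent of $Y$.

We now repeat the proof of Proposition \ref{bdry}, with $f_0=\kappa f+K|\nabla f|$ and $Y=R+1$, and with $x_d$ in place of $\phi$ in \eqref{init}, in $g$ and in \eqref{Zbig}. In Step 1 we have $\Gamma(g)=\tau$. Where $g>0$, we also have $\B g=b_d-\kappa q_{dd}\le0$, because $D_db_d\le0$.

The only other change concerns a positive maximum on the face $y=0$ in Step 2. By \eqref{Zbig}, it can occur only where $x_d<\delta_1$. There $D_dV<0$ by \eqref{layer}, $D_dS\le0$ and $(D_d+D_y)Z<0$. This contradicts \eqref{obl}.

In Step 4 we use that $\zeta+\xi_d\le W$. We conclude that $u=\GD(\cdot,s)f$ satisfies $|\nabla_xu|\le\GN(\cdot,s)f_0$ on $\partial\Om$, and that $u/\rho$ is bounded. Finally, $|\nabla_xu|$ is bounded by Lemma \ref{lip}, and $\LL|\nabla_xu|\le0$ where $\nabla_xu\ne0$. Lemma \ref{MP} completes the proof.
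\end{proof}

\section{Examples and counterexamples}\label{sect-ex}

We show that the restrictions on $p$, on the obliqueness and on the drift in Theorem \ref{main} cannot be removed. The first two examples are set in $\R^2_+$, with $I=\R$. They extend to higher dimensions by adding tangential variables on which the data do not depend.

\begin{prop}\label{ex-p1}
For every $\eps\in(0,1/2)$ there is $q\in C^\infty(\R^2)$, with $|q-1|+|D_1q|\le\eps$, such that
\[
\A(t)=q(t,x_1)D_{11}+D_{22}-\langle x,\nabla\rangle-1
\]
has the following property. Neither for $\mathcal I=\mathcal D$ nor for $\mathcal I=\mathcal N$ is there a constant $C$ such that
\begin{equation}\label{false}
|\nabla_x\GI(t,s)f|\le C\GN(t,s)(|f|+|\nabla f|),\qquad f\in C^1_{\mathcal I},\quad0<t-s\le1 .
\end{equation}
\end{prop}

This operator satisfies all the assumptions of \cite[Thm. 3.3]{AL1}.

\begin{proof}
We define $q$ separately on each time interval $[M,M+1]$, $M=1,2,\dots$, and set $q=1$ for $t\le1$. Let $\mu:\R^2\to[1,M]$ be smooth, equal to $M$ near $0$ and to $1$ for $|z|\ge1/2$, with $|z||\nabla\mu(z)|\le\eps'$. A slowly varying function of $\log|z|$ will do. For $z=(z_0,z_1)$, put $\Sigma(z)=\mu^2z_0+\mu z_1$. Then
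\[
\Sigma_{z_0}=\mu^2(1+O(\eps')),\qquad\Sigma_{z_1}=\mu(1+O(\eps')),
\]
with absolute constants. For large $L$, define
\[
z=\Big(\frac L2\big(1-e^{-2(t-M)}\big)-1,\ \frac{e^{-(t-M)}x_1}{L}\Big),\qquad v=e^{L^3\Sigma(z)},\qquad q=\frac{\Sigma_{z_0}}{\Sigma_{z_1}^2+L^{-3}\Sigma_{z_1z_1}}(z).
\]
A direct computation shows that $D_tv=qD_{11}v-x_1D_1v$. Choose $\eps'$ small, and then $L=L(M)$ large. Then $|q-1|+|D_1q|\le\eps$, and $q=1$ outside a compact subset of $(M,M+1)\times\R$. Moreover, $v(M,x_1)=e^{L^2x_1-L^3}$. At the point $(t_M,0)$ where $z=0$, we have $D_1v\ge e^{-1}L^2Mv$.

The functions $u_{\mathcal N}=e^{-(t-M)}v$ and $u_{\mathcal D}=e^{-2(t-M)}x_2v$ solve the Neumann and the Dirichlet problem, respectively. Their initial data $f$ satisfy
\[
|f|+|\nabla f|\le(1+L^2)(2+x_2^2)v(M,x_1),
\]
and $(2+x_2^2)v$ is a supersolution of the Neumann problem.

Multiply $f$ by cut-off functions $\vartheta_j\uparrow1$ with $|\nabla\vartheta_j|\le1$. For large $\lambda$, the function $e^{\lambda t}(2+x_2^2)\cosh(2L^2x_1)$ is a supersolution which grows faster than $u_{\mathcal I}$. By the maximum principle and the Schauder estimates, $\GI(\cdot,M)(\vartheta_jf)\to u_{\mathcal I}$ locally in $C^1$. So \eqref{false}, at time $t_M$ and at $x=(0,1)$, would give
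\[
e^{-3}L^2M\le6C(1+L^2).
\]
This is false for large $M$.
\end{proof}

\begin{prop}\label{ex-obl}
Let $b=0$, $c=0$, $p\in[1,+\infty)$ and
\[
Q=\begin{pmatrix}n^2+\lambda^2&n\\n&1\end{pmatrix},\qquad n\ge0,\ \lambda>0,
\]
so that $K=\sqrt{1+4n^2}$. Suppose that \eqref{C1} holds for $\mathcal I=\mathcal D$ and all small $t-s$, with a constant $C(n,\lambda)$. Then
\[
\liminf_{\lambda\to0}C(n,\lambda)\ge2^{1-p}K^p .
\]
Consequently, there is an operator $\Tr(Q(t)D^2)$ satisfying Hypotheses \ref{hyp1} and \ref{hyp2}{\rm(ii)} for which \eqref{AL}, with $\mathcal I=\mathcal D$, fails for every $p\in[1,+\infty)$.
\end{prop}

\begin{proof}
Let $\gamma=(2n,1)$, $f\in C_c^\infty(\R^2_+)$ and $u=\GD(\cdot,s)f$. On the boundary the equation reads $2nD_{12}u+D_{22}u=0$. So $\langle\gamma,\nabla_xu\rangle$ satisfies the Neumann condition, and it equals $\GN(\cdot,s)\langle\gamma,\nabla f\rangle$. At $x=0$ it also equals $D_2u$. Hence
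\begin{equation}\label{test}
|\GN(t,s)\langle\gamma,\nabla f\rangle(0)|^p\le C(n,\lambda)\,\GN(t,s)(|f|^p+|\nabla f|^p)(0).
\end{equation}
We have $\GN(t,s)g(0)=\mathbb E\,g(\sqrt{2(t-s)}X)$, where
\[
X=\Big(nB_1+\lambda B'_1,\ B_1-\min_{[0,1]}B\Big)
\]
and $B$, $B'$ are independent Brownian motions. Since $X$ has a density, \eqref{test} extends to bounded Lipschitz continuous functions vanishing on the boundary.

Take $f=\min\{\langle\gamma,x\rangle^+,Mx_2,1\}$, with $M=2n^2+2$, and let $t\to s$. We get
\[
K^{2p}(\pi_0-\pi_1)^p\le C(n,\lambda)(K^p\pi_0+M^p\pi_1),
\]
where $\pi_0=\mathbb P(\langle\gamma,X\rangle>0)\ge1/2$ and $\pi_1=\mathbb P(\langle\gamma,X\rangle>MX_2)$. Since $B_1\le X_2$, we have $\pi_1\le\mathbb P(2n\lambda B'_1>X_2)$, which tends to $0$ as $\lambda\to0$. This proves the first assertion.

For the second one, choose $\lambda_n$ so small that $\pi_1\le\frac14M^{-n}$. On $[2n,2n+1]$, let $Q(t)$ be a multiple of the corresponding matrix with smallest eigenvalue $1$. Join these pieces by convex combinations. Multiplying $Q$ by a constant only rescales time, and, for every fixed $p$, the lower bound for $C(n,\lambda_n)$ diverges as $n\to+\infty$.
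\end{proof}

Finally, for Ornstein--Uhlenbeck operators the condition on the drift is necessary and sufficient. That even uniform Dirichlet estimates may fail because of the normal drift was observed in \cite{FMP}.

\begin{prop}
Let $\A=\Tr(QD^2)+\langle Bx+b_0,\nabla\rangle$ in $\Rd_+$, with $Q>0$, $B$ and $b_0$ constant. If $B_{di}=0$ for all $i<d$, then Theorems \ref{main} and \ref{p1} apply. Otherwise, for $f=1-e^{-x_d}$, the function $\nabla_x\GD(t,s)f$ is unbounded for all small $t-s>0$.
\end{prop}

\begin{proof}
In the first case $b_d$ is constant on the boundary, and the assumptions are satisfied.

In the second case, choose $x^n\in\partial\Rd_+$ with $b_d(x^n)=n$ and $|x^n|\le Cn$. The diffusion generated by $\A$ and started at $x^n+e_d/n$ is $X_r=\mu_r+Y_r$. Here $\mu'_r=e^{rB}b(\mu_0)$, and $Y_r=\mathsf W_r+\int_0^rBY_{r'}\,dr'$, where $\mathsf W$ is a Brownian motion with covariance $2Q$. There is $r_0>0$ such that $\langle\mu_r,e_d\rangle\ge1/n+nr/2$ for $r\le r_0$ and all large $n$.

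The event $\{\sup_{r\le r_0}|BY_r|\le n/4\}$ has probability tending to $1$. The event that $1/n+nr/8+\langle\mathsf W_r,e_d\rangle>0$ for all $r\ge0$ has probability $\pi=1-e^{-1/(8q_{dd})}$. On their intersection, $\langle X_r,e_d\rangle>nr/8$ for $r\le r_0$. Hence, if $0<t-s\le r_0$,
\[
\liminf_{n\to+\infty}(\GD(t,s)f)(x^n+e_d/n)\ge\pi>0,
\]
whereas $(\GD(t,s)f)(x^n)=0$.
\end{proof}

\appendix

\section{An a priori Lipschitz bound}

Lemma \ref{MP} requires bounded functions. The following qualitative result provides the bound we need. Its proof is the doubling argument of Ishii and Lions \cite{IL}; see \cite{PW} for the probabilistic counterpart with unbounded coefficients.

\begin{lemm}\label{lip}
Let $z\in C_b([s,T]\times\Ob)\cap C^{1,2}((s,T]\times\Ob)$ solve $\LL z=0$, with $z(s,\cdot)$ Lipschitz continuous. Suppose that either $\partial_\nu z=0$ on $(s,T]\times\partial\Om$, or $z/\rho$ is bounded. Then $\nabla_xz$ is bounded.
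\end{lemm}

\begin{proof}
Let $z^\pm=z\pm\eps\Phi$, $\varpi(r)=1-e^{-\mu r}$ and $M_t=Me^{t-s}$. We show that, for suitable $\mu$ and $M$ independent of $\eps$,
\[
\Delta(t,x,x')=z^-(t,x)-z^+(t,x')-M_t\varpi(|x-x'|)\le0\qquad\text{if }|x-x'|\le1 .
\]
The lemma follows by letting $\eps\to0$.

Suppose that $\Delta$ has a positive maximum at $(t,x,x')$. Put $r=|x-x'|$ and $\mathbf e=(x-x')/r$. For given $\mu$ and large $M$, we have $t>s$ and $0<r<1$. If $z/\rho$ is bounded and $M$ is large, then $x,x'\in\Om$. The same holds in the Neumann case. Indeed, if $x\in\partial\Om$, the derivative of $\Delta$ in the direction $\nu(x)$ is $-\eps\partial_\nu\Phi-M_t\varpi'(r)\langle\mathbf e,\nu(x)\rangle$, which is negative by convexity. The same argument applies to $x'$.

Thus $\nabla_xz^-(t,x)=\nabla_xz^+(t,x')=M_t\varpi'(r)\mathbf e$. Moreover, for all $v,v'\in\Rd$,
\begin{equation}\label{hess}
\langle D^2_xz^-(t,x)v,v\rangle-\langle D^2_xz^+(t,x')v',v'\rangle\le M_t\langle E(v-v'),v-v'\rangle,
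\end{equation}
where $E=\varpi''\mathbf e\otimes\mathbf e+r^{-1}\varpi'(\mathrm{Id}-\mathbf e\otimes\mathbf e)$.

Let $\eta_*=\frac12\min\{\eta(t,x),\eta(t,x')\}$, so that $\eta\le2e^k\eta_*$ on the segment $[x,x']$. Let $S$ and $S'$ be the square roots of $Q(t,x)-\eta_*\mathrm{Id}$ and $Q(t,x')-\eta_*\mathrm{Id}$. Both are at least $\sqrt{\eta_*}$, hence
\[
|S-S'|\le\frac{|Q(t,x)-Q(t,x')|}{2\sqrt{\eta_*}}\le C\sqrt{\eta_*}\,r .
\]
We add up \eqref{hess} over the pairs $(Se_i,S'e_i)$, the pair $\sqrt{\eta_*}(\mathbf e,-\mathbf e)$, and the pairs $\sqrt{\eta_*}(v,v)$ with $v$ in an orthonormal basis of $\mathbf e^\perp$. Since $\langle b(t,x)-b(t,x'),\mathbf e\rangle\le C\eta_*r$, we obtain
\[
\A_0z^-(t,x)-\A_0z^+(t,x')\le M_t\eta_*(4\varpi''+Cr\varpi')\le0,
\]
provided that $\mu\ge C/4$. We fix such a $\mu$.

Now $\LL z^-\le0\le\LL z^+$ and $D_t\Delta\ge0$. Moreover, $|z^+(t,x')|\le\|z\|_\infty$, since $\Delta>0$. Therefore
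\begin{align*}
M_t\varpi(r)&\le-c(t,x)z^-(t,x)+c(t,x')z^+(t,x')\\
&\le-c(t,x)M_t\varpi(r)+C(1+c(t,x))\,r\|z\|_\infty .
\end{align*}
Since $\varpi(r)\ge r\varpi(1)$, this is impossible for large $M$.
\end{proof}

\end{document}
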